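# Factorization and K-convexity under finite cotype in quasi-Banach spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ and $Y$ be quasi-Banach spaces such that $X^*$ and $Y$ have finite cotype. We show that every approximable operator $u:X\to Y$ factors through the Banach envelope of $X$ and is K-convex, with constants bounded by a multiple of $\|u\|$. This contains both factorization theorems of Kalton and Tam, and extends the recent cotype–cotype theorem to spaces which are not assumed locally convex. We also show that, even for Banach spaces, $u$ need not factor through a K-convex space.

## 1. Introduction

An operator is *approximable* if it is a limit of finite-rank operators, uniformly on compact sets. Pisier's abstract Grothendieck theorem ([7], [10]) states that an approximable operator $u:X\to Y$ between Banach spaces factors through a Hilbert space when $X^*$ and $Y$ have cotype 2. Kalton and Montgomery-Smith [4] asked whether this holds for quasi-Banach spaces. The main theorem of Kalton and Tam ([5], Theorem 6) gives a positive answer for *strongly approximable* operators, those generated from the finite-rank operators by repeatedly taking pointwise limits of bounded nets. Such operators are approximable. Theorem 8 of [5] factors them through a Banach space when $X^*$ embeds into an $L_1$-space and $Y$ has finite cotype.

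Our main result (Theorem 9) assumes only that $X^*$ and $Y$ have finite cotype and that $u$ is approximable. It states that $u$ extends to an operator $\hat u$ on the Banach envelope of $X$ whose K-convexity constant satisfies
$$K(\hat u)\le C\|u\|.$$
In particular $u$ factors through a Banach space. For cotype 2 we deduce factorization through a Hilbert space, which answers the question of [4] as it was posed. Neither cotype assumption can be dropped: consider the identity of $\ell_r$ for $r<1$, or of Kalton's non-locally convex space with a basis and with dual $\ell_1$ [3].

The closest earlier work is the recent preprint of OpenAI [6]. It proves that a Banach space with the approximation property is K-convex if it and its dual have finite cotype. Pisier [9] had obtained this under a restriction on the exponents and a stronger approximation hypothesis. The main step of [6] is a uniform decay estimate for the Walsh transforms of finite-rank operators between Banach spaces. Walsh type norms and K-convexity norms of such operators had been compared by Hinrichs [1]. For Banach spaces, our estimate should therefore be seen as a combination of ideas from these two papers.

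We borrow four devices from [6]: bounded functions with prescribed Rademacher coefficients, the use of rank over $\mathbb F_2$ to produce longer Walsh transforms, a damped polynomial in two variables, and a compact auxiliary domain. The proof in [6], however, uses duality and averaging in the range space. Neither is available here, since $Y^*$ may be $\{0\}$ and an average of small vectors of $Y$ may be large. We can average only at the price of replacing a bound $w$ by $w^\alpha$, with $\alpha$ small, and the doubling of dimension obtained in [6] does not compensate for this. The new point is a class of kernels on which the dimension can be multiplied by any prescribed factor before a single average is taken in $Y$ (Lemma 5 and Proposition 7). No result of [1], [5] or [6] is assumed.

Section 3 contains applications. For instance, if a quasi-Banach space has the approximation property, and it and its dual have finite cotype, then it is isomorphic to a K-convex Banach space.

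The case of cotype 2 suggests that $u$ might always factor through a K-convex *space*. In the final section we show that this fails for cotype $q$ whenever $q>4$, even for compact operators between reflexive Banach spaces. We leave this question undecided for $2<q\le4$.

Scalars are real. By the Aoki–Rolewicz theorem we may assume that our spaces are $r$-normed for some $0<r\le1$, so that $\|x+y\|^r\le\|x\|^r+\|y\|^r$. The Banach envelope $\hat X$ is the closure of the range of the canonical map $j:X\to X^{**}$. The seminorm $\|jx\|$ is the gauge of the convex hull $\operatorname{co}B_X$ of the unit ball.

## 2. The main factorization theorem

Finite sets carry the uniform probability unless another is specified. Let $\epsilon_1,\dots,\epsilon_N$ be the coordinates on $D_N=\{-1,1\}^N$, and put $\operatorname{Rad}f=\sum_i\epsilon_i\,\mathbb E(\epsilon_if)$. For $u:X\to Y$, let $K(u)$ be the least constant such that
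$$\|u\operatorname{Rad}f\|_{L_2(D_N,Y)}\le K(u)\|f\|_{L_2(D_N,X)}$$
for all $N$ and $f$. The cotype constant $C_q(Y)$, $2\le q<\infty$, is the least constant in
$$\Big(\sum\|y_i\|^q\Big)^{1/q}\le C_q(Y)\Big\|\sum\epsilon_iy_i\Big\|_{L_2}.$$
In an $r$-normed space all finite moments of a Rademacher sum are equivalent, with constants depending only on $r$ and the exponents ([2], Theorem 2.1).

We will twice use the following standard remark. Suppose that a normed space satisfies
$$\sum_{i=1}^N\|x_i\|\le CN^\gamma\,\mathbb E\Big\|\sum_{i=1}^N\epsilon_ix_i\Big\|\tag{1}$$
with $\gamma<1$, whenever $N$ is a power of a fixed integer $N_0\ge2$. For such $N$, the $N$th longest vector of any finite family has norm at most $CN^{\gamma-1}\mathbb E\|\sum\epsilon_ix_i\|$. Hence the space has cotype $q$ for every $q\ge2$ with $q>1/(1-\gamma)$, with a constant depending only on $C,N_0,\gamma,q$.

Fix $r$, $c>0$ and $0<\beta\le1/2$. Call a pair $(X,Y)$ *admissible* if $X$ is a Banach space, $Y$ is an $r$-Banach space, and the following hold for every $N$.

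**(L)** For $x_1,\dots,x_N\in B_X$ there is $F:D_N\to B_X$ with $\mathbb E(\epsilon_iF)=cN^{\beta-1}x_i$ for all $i$.

**(C)** For $y_1,\dots,y_N\in Y$ we have $\mathbb E\|\sum\epsilon_iy_i\|^r\ge(cN^\beta)^r\,N^{-1}\sum\|y_i\|^r$.

If $X^*$ and $Y$ have cotype $q$, these hold with $\beta=1/q$ and with $c$ depending only on $r,q$ and the cotype constants. For (C) use Hölder's inequality and the equivalence of moments. For (L), consider the map $F\mapsto(\mathbb E\epsilon_iF)_i$ from $L_\infty(D_N,X)$ to $\ell_\infty^N(X)$. Its adjoint $(x_i^*)\mapsto\sum\epsilon_ix_i^*$ is bounded below by a multiple of $N^{1/q-1}$.

Until the end of Proposition 8, $u:X\to Y$ is a bounded operator on an admissible pair. Constants depend only on $r,c,\beta$ and on any parameters indicated.

A *kernel* is a real function $k$ on a product $\Omega\times\Omega'$ of finite probability spaces. It defines an operator
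$$k\otimes u:L_\infty(\Omega,X)\to L_r(\Omega',Y),\qquad ((k\otimes u)f)(\omega')=u\,\mathbb E_\omega k(\omega,\omega')f(\omega).$$
Since $X$ is normed, $\|k\otimes u\|\le\|k\|_1\|u\|$. The pair $(L_\infty(\Omega,X),L_r(\Omega',Y))$ is again admissible, with the same $r,c,\beta$, and $k'\otimes(k\otimes u)=(k'\otimes k)\otimes u$.

Let $\rho_N(\epsilon,\epsilon')=\sum_i\epsilon_i\epsilon_i'$ on $D_N\times D_N$ and $\chi_n(a,b)=(-1)^{a\cdot b}$ on $\mathbb F_2^n\times\mathbb F_2^n$. Put
$$K_0(u)=\sup_N\|\rho_N\otimes u\|,\qquad w_n(u)=\|\chi_n\otimes u\|.$$
Then $w_n(u)\le\|u\|\le K_0(u)$. If $u$ has finite rank it factors through a Hilbert space, so $K_0(u)<\infty$ and $\sup_n2^{n/2}w_n(u)<\infty$.

We write $k\in\mathcal W_n$ if the functional $\varphi\mapsto\mathbb E(k\varphi)$ is a convex combination of functionals
$$\varphi\mapsto\mathbb E_{a,b}\,\chi_n(a,b)\sigma(a)\tau(b)\varphi(\xi(a),\zeta(b)),\tag{2}$$
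where $\xi:\mathbb F_2^n\to\Omega$, $\zeta:\mathbb F_2^n\to\Omega'$ and $|\sigma|,|\tau|\le1$. On fixed spaces this is a compact, absolutely convex set of kernels. Clearly $\mathcal W_{n+1}\subset\mathcal W_n$ and $\mathcal W_n\otimes\mathcal W_{n'}\subset\mathcal W_{n+n'}$. Put
$$\bar w_n(u)=\sup\{\|k\otimes u\|:k\in\mathcal W_n\},$$
where the probability spaces also vary. This equals $w_n(u)$ if $Y$ is normed. In general we compare the two by Maurey's empirical method [8], in the spirit of Kalton's theorem that type $p>1$ implies local convexity [2].

**Lemma 1.** *Let $\alpha=\beta r/2$. If $K_0(u)<\infty$ and $z$ is a finitely valued random vector in $B_X$, then*
$$\|u\,\mathbb Ez\|\le C\,(\mathbb E\|uz\|^r)^{\alpha/r}K_0(u)^{1-\alpha}.$$

*Proof.* Write $K_0=K_0(u)$ and $s^r=\mathbb E\|uz\|^r$. We have $s\le K_0$ and may assume $s>0$. By (L),
$$\mathbb E\Big\|\sum_{i=1}^N\epsilon_iux_i\Big\|^r\le(c^{-1}N^{1-\beta}K_0)^r\qquad(x_i\in B_X).$$
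Let $z_1,z_2,\dots$ be independent copies of $z$, and let $S_N$ be the mean of the first $N$. Then $S_{2N}-S_N$ is the mean of the $N$ independent symmetric vectors $(z_{N+i}-z_i)/2\in B_X$. Hence $\mathbb E\|u(S_{2N}-S_N)\|^r\le(c^{-1}N^{-\beta}K_0)^r$. Also $\mathbb E\|uS_N\|^r\le Ns^r$. Since $S_{2^iN}\to\mathbb Ez$ almost surely, summing a geometric series gives
$$\|u\,\mathbb Ez\|^r\le Ns^r+CN^{-\beta r}K_0^r.$$
Take $N=\lceil(K_0/s)^{r/2}\rceil$. ∎

**Lemma 2.** *If $K_0(u)<\infty$, then $\bar w_n(u)\le Cw_n(u)^\alpha K_0(u)^{1-\alpha}$ for all $n\ge0$.*

*Proof.* Let $k\in\mathcal W_n$ and $f:\Omega\to B_X$. Choose $(\sigma,\tau,\xi,\zeta)$ at random according to the convex combination representing $k$, and choose $b$ uniformly and independently. Set
$$z=\tau(b)\,\mathbb E_a\chi_n(a,b)\sigma(a)f(\xi(a))\in B_X.$$
Then $\mathbb E\|uz\|^r\le w_n(u)^r$, and
$$\|(k\otimes u)f\|_{L_r}\le\|(k\otimes u)f\|_{L_1}=\mathbb E\,\big\|u\,\mathbb E(z\mid\zeta(b))\big\|.$$
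Apply Lemma 1 conditionally, and then Jensen's inequality, noting that $\alpha\le r$. ∎

The next estimate is of the kind studied in [1]. Its proof combines the trigonometric polynomial from Pisier's logarithmic bound for the K-convexity constant (see [10]) with a substitution in the style of the pattern matrix method [12].

**Lemma 3.** $\displaystyle K_0(u)^r\le\sum_{n\ge1}\big(2e^\pi n\,\bar w_n(u)\big)^r.$

*Proof.* Fix $N$ and let $g(\theta)$ be the kernel $\prod_{j\le N}(1+e^{-\pi}\epsilon_j\epsilon_j'\sin\theta)$. It is a trigonometric polynomial in $\theta$, and
$$e^{-\pi}\rho_N=g'(0)=-2\sum_{n\ge1}n\operatorname{Im}\hat g(n).$$
It suffices to show that $\operatorname{Im}\hat g(n)\in\mathcal W_n$.

Put $t=\pi/(2n)$. Fix $\theta$ and $s\in D_n$, and let $z_l=s_l(-1)^{a_lb_l}$ for $a,b\in\mathbb F_2^n$. Expand
$$\sin\Big(\theta+t\sum z_l\Big)=\operatorname{Im}\Big(e^{i\theta}\prod_{l=1}^n(\cos t+iz_l\sin t)\Big)$$
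and substitute $2(-1)^{a_lb_l}=1+(-1)^{a_l}+(-1)^{b_l}-(-1)^{a_l+b_l}$. We obtain a linear combination of products $\xi(a)\zeta(b)$ of $\pm1$-valued functions. Its coefficients have absolute sum at most $(1+2t)^n\le e^\pi$. So there is a random pair $(\xi,\zeta)$ of such functions, distributed as $(-\xi,-\zeta)$, with
$$\mathbb E\,\xi(a)\zeta(b)=e^{-\pi}\sin\Big(\theta+t\sum z_l\Big)\quad\text{for all }a,b.$$

Taking $N$ independent copies, we get two random maps from $\mathbb F_2^n$ to $D_N$ whose values at $a$ and $b$ have joint density $g(\theta+t\sum z_l)$. Therefore $\mathbb E_{a,b}\chi_n(a,b)g(\theta+t\sum z_l)\in\mathcal W_n$. Multiplying by $s_1\cdots s_n$ and averaging over $s$ gives
$$h(\theta):=\mathbb E_{z\in D_n}\,z_1\cdots z_n\,g\Big(\theta+t\sum z_l\Big)\in\mathcal W_n.$$
Finally $\hat h(n)=(i\sin nt)^n\hat g(n)=i^n\hat g(n)$, and the real and imaginary parts of $\hat h(n)$ lie in $\mathcal W_n$. ∎

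We now introduce the class of kernels mentioned in the introduction. Let $M_{k,l}$ be the space of $k\times l$ matrices over $\mathbb F_2$. A *symbol of size at most $m$* is a real function $\kappa(\omega,S)$ on $\Omega\times M_{k,l}$, where $k,l\le m$ and $\Omega$ is any finite probability space. For fixed $n\ge m$ it defines the kernel
$$[\kappa]\big((\omega,U),V\big)=\kappa(\omega,UV^t).$$
Here $U$ ranges over $M_{k,n}$, and $V$ ranges over the *frames* in $M_{l,n}$, the matrices with independent rows. For each frame $V$ the matrix $UV^t$ is uniformly distributed, so $\|[\kappa]\|_1=\|\kappa\|_1$.

We say that $\kappa$ has *order $R\ge1$* if there are $H\in M_{R,l}$ and $P_\omega\in M_{k,R}$ such that
$$\kappa(\omega,S+P_\omega ZH)=(-1)^{\operatorname{tr}Z}\kappa(\omega,S)\qquad(Z\in M_{R,R}).\tag{3}$$
If $\kappa(\omega,\cdot)\ne0$, this forces $P_\omega$ and $H$ to have rank $R$. Invertible row operations on $V$, and on $U$ for each $\omega$, do not change $\|[\kappa]\otimes u\|$. Thus, when convenient, we may assume that $H=(I_R,0)$ and $P_\omega^t=(I_R,0)$. With $u$ and $n$ understood, define
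$$\Theta_R(m)=\sup\big\{\|[\kappa]\otimes u\|^r:\ \kappa\text{ has order }R,\text{ size at most }m,\ \|\kappa\|_1\le1\big\}.$$
This is nondecreasing in $m$ and at most $\|u\|^r$.

The *spectrum* of $\kappa$ is the set of $Q\in M_{k,l}$ such that the character $(-1)^{\operatorname{tr}Q^tS}$ occurs in some $\kappa(\omega,\cdot)$. It is essential that the constants in the next two lemmas do not depend on $m$.

**Lemma 4.** *Let $\kappa$ have size at most $m$. Suppose there is a fixed set of $h$ columns on which every $Q$ in the spectrum of $\kappa$ has rank at least $R$. Then*
$$\|[\kappa]\otimes u\|^r\le C(h)\,\|\kappa\|_1^r\,\Theta_R(m).$$

*Proof.* Let $J$ consist of $R$ of these columns, and let $H_J\in M_{R,l}$ have the corresponding unit vectors as rows. For any symbol $\psi$ on $\Omega\times M_{k,l}$ put
$$\Pi_J\psi(\omega,S)=2^{R^2}\,\mathbb E_{P\in M_{k,R}}\,\mathbb E_{Z\in M_{R,R}}(-1)^{\operatorname{tr}Z}\psi(\omega,S+PZH_J).$$
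This operator multiplies the character indexed by $Q$ by $2^{R^2}\operatorname{Prob}(H_JQ^tP=I_R)$. The multiplier is $1$ if the columns of $Q$ in $J$ are independent, and $0$ otherwise. Also $\|\Pi_J\psi\|_1\le2^{R^2}\|\psi\|_1$.

Regard $(\omega,P)$ as the new $\omega$. The inner average over $Z$ is then a symbol of order $R$ and of norm at most $\|\psi\|_1$. Applying its kernel to functions independent of $P$ gives
$$\|[\Pi_J\psi]\otimes u\|^r\le(2^{R^2}\|\psi\|_1)^r\,\Theta_R(m).$$
By hypothesis $\prod_J(I-\Pi_J)\kappa=0$. Ordering the sets $J$, we get $\kappa=\sum_J\Pi_J\prod_{J'<J}(I-\Pi_{J'})\kappa$, a sum of $\binom hR$ terms to which the estimate applies. ∎

**Lemma 5.** *For each $R$ there are $N$ and $C$ such that, whenever $n\ge Nm$,*
$$\Theta_R(m)\le\tfrac12\Theta_R(Nm)+C\,\Theta_{R+1}(Nm).$$

*Proof.* Let $\kappa$ have order $R$, size at most $m$ and $\|\kappa\|_1=1$, with $H=(I_R,0)$. Write $S=(S',S'')$, where $S'$ consists of the first $R$ columns. Factor $\kappa=\nu\mu\sigma$, where
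$$\nu(\omega,S'')=\mathbb E_{S'}|\kappa|,\qquad\mu=|\kappa|/\nu,\qquad\sigma=\operatorname{sgn}\kappa,$$
with $\mu=1$ and $\sigma=0$ where $\nu=0$. Translating $S'$ by $P_\omega Z$ preserves $\mu$ and multiplies $\sigma$ by $(-1)^{\operatorname{tr}Z}$. We have
$$\mathbb E\nu=1,\qquad\mathbb E_{S'}\mu=1,\qquad\mathbb E_{S'}\mu\sigma=0.\tag{4}$$

*Step 1: larger symbols.* Let $N\ge2$, to be chosen at the end. Consider matrices with $N$ block rows $(S'_{i1},\dots,S'_{iN},S''_i)$, and replace $\omega$ by $(\omega_1,\dots,\omega_N,\epsilon)\in\Omega^N\times D_N$. Put $\nu_i=\nu(\omega_i,S_i'')$ and $\mu_{ij}=\mu(\omega_i,S'_{ij},S''_i)$, and define $\sigma_{ij}$ likewise. For a parameter $\epsilon'\in D_N$ and a set $T\subset\{1,\dots,N\}^2$, define symbols of size at most $Nm$ by
$$G_T=\operatorname{Odd}\prod_i\nu_i\prod_{(i,j)\in T}\mu_{ij}(1+\epsilon_i\epsilon_j'\sigma_{ij}),$$
$$g_T=\operatorname{Odd}\prod_i\nu_i\prod_{(i,j)\in T}(\mu_{ij}-1+\epsilon_i\epsilon_j'\mu_{ij}\sigma_{ij}).$$
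Here Odd means half the difference of the values at $\epsilon$ and $-\epsilon$. It retains the terms with an odd number of factors $\sigma_{ij}$.

We have $g_\emptyset=0$ and $G_T=\sum_{T'\subset T}g_{T'}$. By (4), $G_T$ is half the difference of two probability densities. Hence $\|G_T\|_1\le1$, and Möbius inversion gives $\|g_T\|_1\le2^{|T|}$. All these symbols satisfy (3) for the same translations, namely $S'_{ij}\mapsto S'_{ij}+P_{\omega_i}Z$ simultaneously for all $i,j$. So every linear combination of them has order $R$.

Call $T$ a *rectangle* if it is a product set. We claim that if $T$ is not a rectangle, then the spectrum of $g_T$ has rank at least $R+1$ on the first $NR$ columns.

Indeed, $g_T$ is a sum of terms indexed by the subsets $T_1\subset T$ of odd cardinality. Such a term has factors $\mu_{ij}\sigma_{ij}$ on $T_1$ and $\mu_{ij}-1$ on $T\setminus T_1$. Fix all variables except the $S'_{ij}$, and let $Q=(Q_{ij})$ index a character occurring in this term. By (4), $Q_{ij}\ne0$ exactly when $(i,j)\in T$. By the translation rules, $P_{\omega_i}^tQ_{ij}$ equals $I_R$ on $T_1$ and $0$ elsewhere.

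Choose $i_0$ with $J=\{j:(i_0,j)\in T_1\}$ nonempty. The $R$ independent rows of $(1_J(1)I_R,\dots,1_J(N)I_R)$ lie in the row space of $Q$. If $Q$ had rank $R$ they would span it, and we would have $Q_{ij}=1_J(j)Q_i$ for some matrices $Q_i$. Then $T=\{i:Q_i\ne0\}\times J$ would be a rectangle. This proves the claim.

*Step 2: an identity.* We adapt the damped polynomial of [6]. Let $p(T)$ and $p'(T)$ be the numbers of rows and columns which $T$ meets, and put
$$\Gamma(s,t)=\sum_T4^{-|T|}s^{p(T)}t^{p'(T)}g_T\qquad(0\le s,t\le1).$$
Select rows with probability $s$, columns with probability $t$ and entries with probability $1/4$, all independently. Then $\Gamma(s,t)$ is the expectation of $G_T$, where $T$ is the set of selected entries lying in selected rows and columns. So $\|\Gamma(s,t)\|_1\le1$. Moreover
$$\partial_s\Gamma(0,t)=\sum_i\mathbb E_JG_{\{i\}\times J},\qquad\partial_t\Gamma(s,0)=\sum_j\mathbb E_IG_{I\times\{j\}},\qquad\partial_s\partial_t\Gamma(0,0)=\tfrac14\sum_{i,j}g_{\{(i,j)\}},$$
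where $I$ and $J$ contain each index independently, with probabilities $s/4$ and $t/4$ respectively.

Let $d=\lceil2\log_2(2N)\rceil$ and $L=2d^2$. Markov's inequality says that $|\phi'(0)|\le L\sup_{[0,1]}|\phi|$ for polynomials $\phi$ of degree at most $d$. So there is a signed measure $\lambda$ on $[0,1]$, with $\|\lambda\|\le L$, such that $\phi\mapsto\phi'(0)-\int\phi\,d\lambda$ annihilates these polynomials.

Apply this functional to $\Gamma$ in each variable. Only sets with $p(T),p'(T)>d$ survive, and $g_T$ has a coefficient of modulus at most $4^{-|T|}L^2$. For such sets $pp'\ge d(p+p')/2$, so the surviving rectangles contribute norm at most
$$L^2\sum_{p,p'>d}N^{p+p'}2^{-pp'}\le L^2\sum_{p,p'>d}2^{-p-p'}\le L^2.$$
We combine them with the term $\iint\Gamma\,d\lambda\,d\lambda$, which also has norm at most $L^2$, and obtain
$$\tfrac14\sum_{i,j}g_{\{(i,j)\}}-\int\partial_t\Gamma(s,0)\,d\lambda(s)=\int\partial_s\Gamma(0,t)\,d\lambda(t)+\kappa_1+\kappa_2.\tag{5}$$
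Here $\kappa_1$ has order $R$ and $\|\kappa_1\|_1\le2L^2$. The symbol $\kappa_2$ is a combination of the $g_T$ with $T$ not a rectangle, and $\|\kappa_2\|_1\le C(N)$. By Step 1 and Lemma 4,
$$\|[\kappa_2]\otimes u\|^r\le C(N,R)\,\Theta_{R+1}(Nm).\tag{6}$$

*Step 3: the cotype conditions.* Put $A=cN^\beta$. Given $f:\Omega\times M_{k,n}\to B_X$, let
$$z(V)=\mathbb E_{\omega,U}\,\kappa(\omega,UV^t)f(\omega,U).$$
By (L) there is a $B_X$-valued function $F$ of $(\omega_i,U_i)_{i\le N}$ and $\epsilon$ such that
$$\mathbb E_\epsilon(\epsilon_iF)=(A/N)f(\omega_i,U_i).$$
We apply the kernels of the symbols in (5) to $F$, at a frame with blocks of rows $V_1',\dots,V_N',V''$. If this frame is uniformly distributed, so is each frame $V_j\in M_{l,n}$ formed by $V_j'$ and $V''$.

First, $g_{\{(i,j)\}}=\epsilon_i\epsilon_j'\kappa(\omega_i,S'_{ij},S_i'')\prod_{i'\ne i}\nu_{i'}$, and each $\nu_{i'}$ has mean one. So the first term of (5) gives $(A/4)\sum_j\epsilon_j'z(V_j)$.

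Next, $G_{I\times\{j\}}$ is $\epsilon_j'$ times a function of $\epsilon$ and $(\omega_i,S'_{ij},S_i'')_{i\le N}$. This function is the same for every $j$. It is a symbol of order $R$ and norm at most one. So the integral on the left of (5) gives $\sum_j\epsilon_j'z'(V_j)$, where $z'$ does not depend on $\epsilon'$ and
$$\mathbb E\|uz'\|^r\le L^r\Theta_R(Nm).$$

Finally,
$$G_{\{i\}\times J}=\epsilon_i\,h_J(\omega_i,S'_{i1},\dots,S'_{iN},S''_i)\prod_{i'\ne i}\nu_{i'}.$$
For fixed $\epsilon'$, the symbol $h_J$ has order $R$ and norm at most one, and is the same for every $i$. So the integral on the right of (5) gives $A$ times the image of $f$ under a symbol of order $R$ and norm at most $L$.

Together with (6), this shows that for each $\epsilon'$, averaging over the frame,
$$\mathbb E\Big\|\sum_j\epsilon_j'\,u\big(\tfrac A4z(V_j)-z'(V_j)\big)\Big\|^r\le\big((AL)^r+(2L^2)^r\big)\Theta_R(Nm)+C(N,R)\Theta_{R+1}(Nm).$$
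By (C), the mean of the left side over $\epsilon'$ is at least $A^r\,\mathbb E\|u(\frac A4z-z')\|^r$. Hence
$$(A/4)^r\,\mathbb E\|uz\|^r\le\big(2L^r+(2L^2/A)^r\big)\Theta_R(Nm)+C'(N,R)\Theta_{R+1}(Nm).$$
Since $A=cN^\beta$ and $L=O(\log^2N)$, a sufficiently large $N$ gives the lemma. ∎

**Lemma 6.** *If $n>m^2+m$, then $\Theta_R(m)\le4\,\bar w_{R(n-2m)}(u)^r$.*

*Proof.* Let $\kappa$ have order $R$, size at most $m$ and $\|\kappa\|_1\le1$, with $H=(I_R,0)$ and $P_\omega^t=(I_R,0)$. Let $\tilde k$ be the kernel $\kappa(\omega,UV^t)$ with $V$ ranging over all of $M_{l,n}$.

The probability that $V$ is not a frame is less than $2^{m-n}\le2^{-m^2-1}$. For every $V$ we have $\mathbb E_{\omega,U}|\tilde k|\le\mathbb E_\omega\max_S|\kappa|\le2^{m^2}$. Thus $\|\tilde k\|_1\le2$ and $\|[\kappa]\otimes u\|^r\le2\|\tilde k\otimes u\|^r$. It remains to show that $\tilde k\in\|\tilde k\|_1\mathcal W_{n'}$, where $n'=R(n-2m)$.

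Let $U',V'$ be the first $R$ rows of $U,V$, and let $U'',V''$ be the remaining rows. By (3), $\tilde k$ is $(-1)^{\operatorname{tr}U'(V')^t}$ times a function of
$$\omega,\quad U'',\quad V'',\quad U'(V'')^t,\quad U''(V')^t.$$
Condition on these data. Then $U'$ and $V'$ are independent and uniform on cosets of $E_1^R$ and $E_2^R$, where $E_1,E_2\subset\mathbb F_2^n$ have codimension at most $m$. The form $\operatorname{tr}(xy^t)$ has rank at least $n'$ on $E_1^R\times E_2^R$.

Choose bases of these two spaces in which the form is diagonal, with its first $n'$ diagonal entries equal to one. Condition also on all but the first $n'$ coordinates on each side. The sign becomes $\chi_{n'}(a,b)\sigma(a)\tau(b)$ with $\sigma,\tau=\pm1$, while $U$ depends only on $a$ and $V$ only on $b$. This is a functional of the form (2). Averaging over the conditioned variables completes the proof. ∎

**Proposition 7.** *For every $R\ge1$ there is $C_R$ with the following property. For each $\eta>0$ there is $n_0=n_0(R,\eta)$ such that*
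$$w_n(u)^r\le\eta\|u\|^r+C_R\,\bar w_{Rn}(u)^r\qquad(n\ge n_0).$$

*Proof.* The symbol $(-1)^S$ on $M_{1,1}$ shows that $w_n(u)^r\le\Theta_1(1)+2^{-n}\|u\|^r$. For any order $i$ and $n\ge N^hm$, applying Lemma 5 $h$ times gives
$$\Theta_i(m)\le2^{-h}\|u\|^r+2C\,\Theta_{i+1}(N^hm).$$
Use this for $i=1,\dots,R$ in turn, with $h$ large. We obtain
$$\Theta_1(1)\le\tfrac\eta2\|u\|^r+C'\Theta_{R+1}(m),$$
where $m$ depends on $R$ and $\eta$, but $C'$ depends only on $R$. Now apply Lemma 6, noting that $(R+1)(n-2m)\ge Rn$ for large $n$. ∎

As in [7], [5] and [6], finite rank serves only to ensure that the quantities in a self-improving inequality are finite.

**Proposition 8.** *If $u$ has finite rank, then $K_0(u)\le C\|u\|$.*

*Proof.* Choose $R$ with $\alpha R\ge2$, and then $\Lambda>1$ with $C_R\Lambda^{-r}\le1/4$. Put $\eta=\Lambda^{-r}/4$, and fix $n\ge n_0(R,\eta)$ with $2^{n/2}\ge\Lambda$. These choices depend only on $r,c,\beta$. Since $u$ has finite rank, both $K_0(u)$ and
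$$W=\sup_{i\ge0}\Lambda^iw_{in}(u)$$
are finite.

By Lemma 2, $\bar w_{in}(u)\le C\Lambda^{-\alpha i}W^\alpha K_0(u)^{1-\alpha}$. Lemma 3 and the monotonicity of $\bar w$ then give $K_0(u)\le CW^\alpha K_0(u)^{1-\alpha}$. Consequently
$$K_0(u)\le C_1W,\qquad\bar w_{in}(u)\le C_2\Lambda^{-\alpha i}W.\tag{7}$$

For $i,j\ge0$ put
$$B(i,j)=\sup\{\|\chi_{in}\otimes k\otimes u\|^r:k\in\mathcal W_{jRn}\}.$$
The operator $\chi_{in}\otimes k\otimes u$ acts on an admissible pair, so Proposition 7 applies to it. Since $\mathcal W_{Rn}\otimes\mathcal W_{jRn}\subset\mathcal W_{(j+1)Rn}$, we get
$$B(i+1,j)\le\eta B(i,j)+C_RB(i,j+1).$$
By (7), $B(0,j)\le(C_2W)^r\Lambda^{-2rj}$. As $\eta+C_R\Lambda^{-2r}\le\Lambda^{-r}/2$, induction on $i$ gives
$$B(i,j)\le(C_2W)^r\Lambda^{-2rj}(\Lambda^{-r}/2)^i.$$
In particular $\Lambda^iw_{in}(u)\le C_22^{-i/r}W$. This is at most $W/2$ for $i\ge i_0$, with $i_0$ independent of $u$. Therefore $W\le\Lambda^{i_0}\|u\|$, and (7) finishes the proof. ∎

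We can now allow a non-locally convex domain and an operator of infinite rank.

**Theorem 9.** *Let $X,Y$ be $r$-Banach spaces such that $X^*$ and $Y$ have cotype $q<\infty$. Every approximable operator $u:X\to Y$ has a factorization $u=\hat uj$, where $\hat u:\hat X\to Y$ satisfies*
$$\|\hat u\|\le K(\hat u)\le C\|u\|.$$
*In particular $K(u)\le C\|u\|$. The constant depends only on $r$, $q$, $C_q(X^*)$ and $C_q(Y)$.*

If the two cotype exponents differ, one takes $q$ to be the larger.

*Proof.* Suppose first that $u$ has finite rank; this part does not use completeness of $X$. Then $\hat u$ exists and has finite rank, and $(\hat X,Y)$ is admissible with $\beta=1/q$. Apply Lemma 1 to random vectors in $j(B_X)$, whose convex hull is dense in $B_{\hat X}$. With Proposition 8 this gives
$$\|\hat u\|\le C\|u\|^\alpha K_0(\hat u)^{1-\alpha}\le C\|u\|^\alpha\|\hat u\|^{1-\alpha}.$$
Hence $\|\hat u\|\le C\|u\|$.

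Let $v:L_2(D_N,\hat X)\to L_2(D_N,Y)$ act pointwise as $\hat u$. By Minkowski's inequality, $L_2(D_N,Y)$ is $r$-normed, and passing from $X^*,Y$ to their $L_2$-spaces preserves the cotype constants. So $K_0(v)\le C\|\hat u\|$, independently of $N$. For $f\in L_2(D_N,\hat X)$, the function $s\mapsto f(s\,\cdot)$ on the group $D_N$ has constant norm $\|f\|_{L_2}$. Its Rademacher projection is $s\mapsto(\operatorname{Rad}f)(s\,\cdot)$. Thus $\|\hat u\operatorname{Rad}f\|_{L_2}\le K_0(v)\|f\|_{L_2}$, which proves the finite-rank case.

For general $u$ we construct a non-locally convex version of the compact domain of [6]. First, for $x_1,\dots,x_N\in B_X$ there is $F:D_N\to\operatorname{co}B_X$ with $\mathbb E(\epsilon_iF)=\frac c2N^{\beta-1}x_i$. To see this, take the function supplied by (L) in $\hat X$, and approximate it by $jF_1$, with $F_1$ valued in $\operatorname{co}B_X$. The errors $e_i=cN^{\beta-1}x_i-\mathbb E(\epsilon_iF_1)$ have $\|je_i\|$ as small as we wish. We may therefore take $F=\frac12(F_1+\sum\epsilon_ie_i)$.

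Fix $N_0\ge2$ with $cN_0^{\beta/2}\ge4$. By scaling, each $N_0$-tuple in $B_X$ has a function $F:D_{N_0}\to\operatorname{co}B_X$ with
$$\mathbb E(\epsilon_iF)=2N_0^{\beta/2-1}x_i.\tag{8}$$
Let $E_0\subset B_X$ be a finite symmetric set containing $0$. Choose finite symmetric sets $E_0\subset E_1\subset\cdots\subset B_X$ so that, for tuples in $E_h$, the function in (8) can be taken with values in $\operatorname{co}E_{h+1}$. Let $E$ be the set of finite sums $\sum_{h\ge0}2^{-h}x_h$ with $x_h\in E_h$. It is relatively compact and lies in $C(r)B_X$.

Let $G$ be the linear span of $E$, $r$-normed by the gauge of the absolutely $r$-convex hull of $E$. The norm of a linear map from $G$ to an $r$-normed space is its supremum on $E$.

Given $N_0$ elements $x_i=\sum_h2^{-h}x_{ih}$ of $E$, choose $F_h$ as in (8) for the tuple $(x_{ih})_i$, with $F_h=0$ if the tuple vanishes. Then $F=\sum_h2^{-h-1}F_h$ takes values in $\operatorname{co}E$, and $\mathbb E(\epsilon_iF)=N_0^{\beta/2-1}x_i$. Pairing with $F$ shows that $G^*$ satisfies (1) for $N=N_0$, with $C=1$ and $\gamma=1-\beta/2$. By grouping the vectors into blocks, the same holds for every power of $N_0$. Hence $G^*$ has cotype $4q$, with a constant independent of $E_0$.

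Since $u$ is approximable, $u|_G$ is a norm limit of finite-rank operators, and $\|u|_G\|\le C(r)\|u\|$. The finite-rank case therefore gives
$$\|u\operatorname{Rad}f\|_{L_2(Y)}\le C\|u\|\,\|f\|_{L_2(\hat G)}$$
for all $N$ and $f:D_N\to G$. Given $f:D_N\to X$ and $\eta>0$, we can choose $E_0$ so that $f(s)\in(\|jf(s)\|+\eta)\operatorname{co}E_0$ for every $s$. Letting $\eta\to0$, we conclude that
$$\|u\operatorname{Rad}f\|_{L_2(Y)}\le C\|u\|\,\|jf\|_{L_2(\hat X)}.$$
Taking $f=\epsilon_1x$ shows that $\hat u$ exists. The estimate for $K(\hat u)$ follows by density. ∎

## 3. Applications to Hilbert space factorization and Banach envelopes

Write $\gamma_2(u)$ for the infimum of $\|v\|\|w\|$ over factorizations $u=vw$ through a Hilbert space. Part (2) below extends the main theorem of [5] to all approximable operators. It is deduced from (1) by the classical argument of Kwapień and Maurey (see [10]), which we include because $Y$ need not be normed.

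**Theorem 10.** *Let $u:X\to Y$ be an approximable operator between quasi-Banach spaces.*

*(1) If $X^*$ has cotype $q<\infty$, $Y$ has finite cotype and $1/p+1/q=1$, then*
$$\Big\|\sum\epsilon_iux_i\Big\|_{L_2}\le C\|u\|\Big(\sum\|x_i\|^p\Big)^{1/p}.$$

*(2) If $X^*$ and $Y$ have cotype 2, then $\gamma_2(u)\le C\|u\|$.*

*In both cases $C$ is independent of $u$.*

*Proof.* The duality argument used for (L) gives $F\in L_2(D_N,\hat X)$ with $\mathbb E(\epsilon_iF)=jx_i$ and $\|F\|_{L_2}\le2C_q(X^*)(\sum\|x_i\|^p)^{1/p}$. So (1) follows from Theorem 9.

For (2), suppose that $\sum x_i\otimes x_i=\sum z_i\otimes z_i$ in $X\otimes X$. If the $g_i$ are independent standard Gaussians, then $\sum g_ix_i$ and $\sum g_iz_i$ have the same law. Conditioning on the $|g_i|$ and using (1), we get
$$\sum\|uz_i\|^2\le C_2(Y)^2\,\mathbb E\Big\|\sum g_iux_i\Big\|^2\le C^2\|u\|^2\sum\|x_i\|^2.$$
Therefore
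$$\phi(t)=\inf\Big\{C^2\|u\|^2\sum\|x_i\|^2-\sum\|uz_i\|^2:\ t=\sum x_i\otimes x_i-\sum z_i\otimes z_i\Big\}$$
vanishes at $0$, and so is a finite sublinear functional on the symmetric tensors. By the Hahn–Banach theorem it dominates a linear functional $\ell$. Then
$$\|ux\|^2\le\ell(x\otimes x)\le C^2\|u\|^2\|x\|^2,$$
and the Euclidean seminorm $\ell(x\otimes x)^{1/2}$ gives the factorization. ∎

The first part of the next theorem is the result of [6] when $X$ is known to be a Banach space. The second extends Theorem 9 of [5] and a theorem of [3] on natural spaces. In [5] the approximation hypothesis is stronger, and either $Z$ and $E^*$ have cotype 2 or $E^*$ embeds into an $L_1$-space.

**Theorem 11.** *(1) Let $X$ be a quasi-Banach space with the approximation property. If $X$ and $X^*$ have finite cotype, then $X$ is isomorphic to a K-convex Banach space.*

*(2) Let $Z$ be a quasi-Banach space of finite cotype and $X$ a closed subspace of $\ell_\infty(I;Z)$. Suppose that $X$ or $Z$ has the approximation property. Then every closed subspace $E$ of $X$ whose dual has finite cotype is locally convex.*

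*Proof.* For (1), apply Theorem 9 to the identity. In (2), either hypothesis makes the coordinate maps $\pi_i:E\to Z$ approximable. Theorem 9 gives $\|x\|=\sup_i\|\pi_ix\|\le C\|jx\|_{\hat E}$ for $x\in E$. ∎

*Remark.* Theorem 9 also bounds the distance from a finite-dimensional $r$-normed space $E$ to its Banach envelope in terms of $r$, $q$, $C_q(E)$ and $C_q(E^*)$ alone.

## 4. Operators which do not factor through a K-convex space

A K-convex Banach space has type $p$ for some $p>1$ (see [10]). We construct an operator covered by Theorem 9 which factors through no such space. The norms are suggested by the interpolation between bounded variation and the supremum norm studied by Pisier and Xu [11], with a graph of large girth in place of the integers.

Let $m=2^s$ with $s\ge1$, and put $\Delta=m^{m+1}$. Start with the multigraph on $0,1,\dots,m+1$ which has $m$ edges directed from $i$ to $i+1$, labelled by $\mathbb F_2^s$. Since free groups are residually finite, it has a finite covering graph of girth greater than $\Delta e^\Delta$. Let $\mathcal E$ be the edge set of this cover. The edges inherit directions and labels, and fall into layers $\mathcal E_0,\dots,\mathcal E_m$ of equal size.

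Write $\chi(e,e')$ for the value of $\chi_s$ on the labels of $e,e'$. Define a nilpotent operator on $\mathbb R^{\mathcal E}$ by
$$(TF)(e')=\sum\chi(e,e')F(e),$$
where the sum is over the edges $e$ entering the initial vertex of $e'$. With $1_e$ denoting the unit vectors, put
$$x_e=(I-T)^{-1}1_e,\qquad y_e=(I-T^t)^{-1}1_e.$$
There is at most one directed path beginning with $e$ and ending with $e'$. So $x_e(e')=y_{e'}(e)$ is $\pm1$ if there is such a path, and $0$ otherwise. In particular $\|x_e\|_1\le\Delta$; in this section $\|\cdot\|_1$ is the unnormalized $\ell_1$-norm.

Let $\mathcal A_n$ be the set of functions
$$F=\Phi(x_{e_1},\dots,x_{e_n})\in\mathbb R^{\mathcal E},$$
where the edges $e_i$ need not be distinct, and $\Phi:[-1,1]^n\to[-\sqrt n,\sqrt n]$ is odd and 1-Lipschitz for the $\ell_1$-norm. Define $\mathcal A_n'$ in the same way from the $y_e$, that is, from the reversed graph.

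**Lemma 12.** *If $F\in\mathcal A_n$, then $\|(I-T)F\|_1\le3mn(1+\log n)$.*

*Proof.* Put $\mathbf x(e)=(x_{e_i}(e))_{i\le n}$, and call $w(e)=\|\mathbf x(e)\|_1$ the weight of $e$. It counts the indices $i$ for which a directed path leads from $e_i$ to $e$. At each vertex with incoming edges choose one of greatest weight, and call the others *light*. We first show that
$$\sum_{e\text{ light}}w(e)\le n(1+\log n).\tag{9}$$
The total weight is at most $n\Delta$, so this is clear if $n\ge e^\Delta$. Otherwise the edges of positive weight are fewer than the girth, and form a forest.

Fix an integer $1\le t\le n$, and suppose that $h$ light edges have weight at least $t$. Detach each of them from its terminal vertex, giving it a new endpoint. Each detachment splits a component into two, both containing an edge of weight at least $t$: the detached edge in one, and the chosen incoming edge in the other. So at the end at least $h$ components contain an edge of weight at least $t$.

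In such a component take an edge $e$ of weight at least $t$ in the lowest possible layer. No directed path from an $e_i$ to $e$ has been broken. Otherwise the chosen incoming edge at the last break would lie in the same component and in a lower layer, with weight at least $t$. Thus the component contains at least $t$ of the $e_i$, counted with multiplicity. It follows that $h\le n/t$, and summing over $t$ gives (9).

Now let $e'\notin\mathcal E_0$. Let $e^*$ be the chosen edge entering its initial vertex, $\ell$ the total weight of the light edges entering that vertex, and $\mu(e')$ the number of $i$ with $e_i=e'$. Since $(I-T)x_e=1_e$,
$$\|\mathbf x(e')-\chi(e^*,e')\mathbf x(e^*)\|_1\le\ell+\mu(e').$$
As $\Phi$ is odd and 1-Lipschitz, the same bound holds for $|F(e')-\chi(e^*,e')F(e^*)|$, and $|F(e)|\le w(e)$ for all $e$. Hence $|(I-T)F(e')|\le2\ell+\mu(e')$. For $e'\in\mathcal E_0$ the bound is simply $\mu(e')$. Each vertex has at most $m$ outgoing edges, so (9) gives $\|(I-T)F\|_1\le n+2mn(1+\log n)$. ∎

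Fix $q>4$ and choose $3/4<\gamma<1-1/q$. For $\varphi\in\mathbb R^{\mathcal E}$ put
$$p_n(\varphi)=\sup_{F\in\mathcal A_n}\langle\varphi,F\rangle,\qquad\|\varphi\|=\sum_{h\ge0}2^{-\gamma h}p_{2^h}(\varphi).$$
The series converges because $\gamma>1/2$. It defines a norm because $\mathcal A_1$ contains the basis $(x_e)$. Let $X_m$ be the space with this dual norm, so that its unit ball is the closure of $\sum_h2^{-\gamma h}\operatorname{co}\mathcal A_{2^h}$. Let $Y_m$ be $\mathbb R^{\mathcal E}$ with the norm given by the same series for the sets $\mathcal A_n'$. Then $\|x_e\|_{X_m}\le1$ and $\|y_e\|_{Y_m^*}\le1$.

**Lemma 13.** *The constants $C_q(X_m^*)$ and $C_q(Y_m)$ are bounded independently of $m$. The operator $u_m=I-T:X_m\to Y_m$ has norm at most $C(\gamma)m$.*

*Proof.* For $F_1,\dots,F_N\in\mathcal A_n$ consider the Riesz product
$$F_\epsilon=e^{-1/2}\sqrt{nN}\,\operatorname{Im}\prod_{j=1}^N\Big(1+\frac{i\epsilon_jF_j}{\sqrt{nN}}\Big).$$
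Every subproduct has modulus at most $(1+1/N)^{N/2}\le e^{1/2}$. So $F_\epsilon$ is bounded by $\sqrt{nN}$ and is 1-Lipschitz in each $F_j$. It is also odd in $(F_1,\dots,F_N)$. Concatenating the lists of edges shows that $F_\epsilon\in\mathcal A_{nN}$.

Since $\mathbb E(\epsilon_jF_\epsilon)=e^{-1/2}F_j$, we obtain
$$\sum_{j=1}^Np_n(\varphi_j)\le e^{1/2}\,\mathbb E\,p_{nN}\Big(\sum_{j=1}^N\epsilon_j\varphi_j\Big).$$
Summing over $n=2^h$ with the weights $2^{-\gamma h}$ shows that $X_m^*$ satisfies (1), with $C=e^{1/2}$ and $N_0=2$. The same argument applies to $Y_m$.

For $F\in\mathcal A_n$ and $G\in\mathcal A_{n'}'$, apply Lemma 12 to the graph and to its reverse. This gives
$$|\langle u_mF,G\rangle|\le3m\min\big(n(1+\log n)\sqrt{n'},\ n'(1+\log n')\sqrt n\big).$$
Taking the geometric mean, the right side is at most $3m(nn')^{3/4}\sqrt{(1+\log n)(1+\log n')}$. After multiplication by $(nn')^{-\gamma}$ this is summable over powers of two, since $\gamma>3/4$. ∎

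**Theorem 14.** *For every $q>4$ there are reflexive Banach spaces $X,Y$ with finite-dimensional decompositions, such that $X^*$ and $Y$ have cotype $q$, and an operator $u:X\to Y$ which is a norm limit of finite-rank operators but factors through no Banach space of type $p>1$.*

*Proof.* Let $X$ and $Y$ be the $\ell_2$-sums of the spaces $X_m$ and $Y_m$ over $m=2,4,8,\dots$, and let $u=\bigoplus m^{-2}u_m$. By Lemma 13 only the last assertion needs proof. Suppose that $u$ factors through a space $Z$ of type $p\in(1,2]$, with type constant $T_p(Z)$. Then $u_m=v_mw_m$ through $Z$, with $\|v_m\|\|w_m\|\le Cm^2$.

Let $(z_a)_{a\in\mathbb F_2^s}$ be a family in $Z$. The mean of $\chi_s(a,b)z_a$ over $a\ne0$ equals the mean of $s^{-1}\sum_i\chi_s(a_i,b)z_{a_i}$ over all ordered bases $(a_i)$ of $\mathbb F_2^s$. For each basis the functions $\chi_s(a_i,\cdot)$ are independent signs. Hence
$$\|\mathbb E_a\chi_s(a,\cdot)z_a\|_{L_2}\le\big(T_p(Z)s^{1/p-1}+2^{-s/2}\big)\big(\mathbb E_a\|z_a\|^2\big)^{1/2}.$$
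Take $s$ so large that this constant is at most $1/2$. Applying the inequality at each vertex shows that $T/m:\ell_2(\mathcal E_i;Z)\to\ell_2(\mathcal E_{i+1};Z)$ has norm at most $1/2$.

Apply $(T/m)^m$ to the family $(w_mx_e)_{e\in\mathcal E_0}$. Since the layers have equal size, there is $e'\in\mathcal E_m$ for which
$$z=m^{-m}\sum_{e\in\mathcal E_0}x_e(e')\,w_mx_e$$
has norm at most $2^{-m}\|w_m\|$. On the other hand $u_mx_e=1_e$, and exactly $m^m$ edges of $\mathcal E_0$ lead to $e'$. Therefore
$$\langle v_mz,y_{e'}\rangle=m^{-m}\sum_{e\in\mathcal E_0}x_e(e')^2=1.$$
It follows that $2^m\le\|v_m\|\|w_m\|\le Cm^2$ for all large $m=2^s$, which is impossible. ∎
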